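# A short proof of the Lipton–Perera theorem on high-contrast elastic Bloch spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipton and Perera proved that the Bloch eigenvalue groups of a high-contrast elastic crystal have convergent power series in the inverse contrast, with an explicit radius and explicit error bounds. Their proof diagonalizes an elastic Neumann–Poincaré operator. We derive the theorem, with the same constants, from one energy inequality. The argument uses no layer potentials or resonance expansions. It also gives a radius of convergence at least 3/2 times theirs.

## 1. The theorem

### The crystal

Let $Y=(0,1]^3$. Let $D$ be a smooth open inclusion with $\overline D\subset(0,1)^3$ and connected complement. The density $\rho$ is a positive constant in each of $D$ and $Y\setminus D$. The elasticity tensor is $\mathbf C$ in $D$ and $k\mathbf C$ in $Y\setminus D$. Here $\mathbf C$ is isotropic, with Lamé constants satisfying $\mu>0$ and $3\lambda+2\mu>0$. Write $e(u)$ for the symmetric gradient, and
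$$a_G(u,v)=\int_G\mathbf Ce(u):\overline{e(v)}\,dx .$$

Fix $\alpha\in(-\pi,\pi]^3$. We use two complex Hilbert spaces.

- $H$ is $L^2(Y)^3$ with the inner product $(f,h)=\int_Y\rho f\cdot\bar h$. The weight does not affect spectra or Riesz projections.
- $V$ consists of the fields $u\in H^1_{\rm loc}(\mathbb R^3)^3$ with $u(x+n)=e^{i\alpha\cdot n}u(x)$ for $n\in\mathbb Z^3$. If $\alpha=0$ we also require $\int_Y\rho u=0$, which removes the translations. The inner product is $\langle u,v\rangle=a_Y(u,v)$.

A *Bloch eigenvalue* is a number $\xi$ such that, for some nonzero $u\in V$,
$$a_D(u,v)+k\,a_{Y\setminus D}(u,v)=\xi\,(u,v)\qquad\text{for all }v\in V. \tag{1}$$

Let $J:V\to H$ be the inclusion. Define the self-adjoint operator $Q$ on $V$ by $\langle Qu,v\rangle=a_{Y\setminus D}(u,v)$, so that $0\le Q\le I$. Let $\Pi$ be the orthogonal projection onto $N=\ker Q$. Equation (1) reads $(I-Q+kQ)u=\xi J^*Ju$. With $z=1/k$, the solution operator and its high-contrast limit are
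$$K(z)=J(I-Q+z^{-1}Q)^{-1}J^*,\qquad K(0)=J\Pi J^* .$$
In [LP], $K(z)$ is called $A^\alpha(z)\rho$. When the inverse exists, the Bloch eigenvalues are the reciprocals of the nonzero eigenvalues of $K(1/k)$.

### The constants

The *resonance operator* of [LP] is $T=Q-\frac12$ restricted to $(\ker Q\oplus\ker(I-Q))^\perp$. Let $\tau^-=\min\sigma(T)$ be the lowest resonance. The hypothesis of their theorem is
$$p:=\tau^-+\tfrac12>0 .$$
Since $Q=I$ on $\ker(I-Q)$, the restriction $Q_1=Q|_{N^\perp}$ satisfies
$$pI\le Q_1\le I. \tag{2}$$

Put $\kappa=|\alpha|$ if $\alpha\ne0$ and $\kappa=2\pi$ if $\alpha=0$. Define
$$M=\frac{\|\rho\|_\infty}{\mu\kappa^2},\qquad r(\delta)=\frac{p\,\delta}{M+(1-p)\delta}\quad(\delta>0).$$

Let $\beta>0$ be an eigenvalue of $K(0)$ of multiplicity $m$, and write $\sigma_0=\sigma(K(0))$. Let $\Gamma$ be a positively oriented simple closed contour that avoids $\sigma_0$ and encloses $\beta$ but no other point of $\sigma_0$. Set
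$$d=\operatorname{dist}(\Gamma,\sigma_0),\qquad g=\operatorname{dist}(\beta,\sigma_0\setminus\{\beta\}),\qquad r^*=r(d),\qquad R=r(g).$$
In terms of $z^*=(\tau^-+\frac12)/(\tau^--\frac12)$, this gives
$$r^*=\frac{\mu\kappa^2d\,|z^*|}{\|\rho\|_\infty/(\frac12-\tau^-)+\mu\kappa^2d},$$
which is exactly the radius in [LP, (7.3) and (7.7)].

**Theorem.** *Assume $p>0$. Then $R\ge\frac32r^*$, and the following hold.*

**(a)** *$K(z)$ is compact and holomorphic outside the closed set*
$$S=\{t/(t-1):t\in\sigma(Q_1),\ t\ne1\}\subset(-\infty,-R].$$
*In particular, the Bloch eigenvalues have finite multiplicity when $1/k\notin S$.*

**(b)** *The eigenprojection of $\beta$ extends to a holomorphic family $P(z)$ of Riesz projections of $K(z)$ on $|z|<R$. All have rank $m$, so their ranges are isomorphic. The eigenvalues $\beta_1(z),\dots,\beta_m(z)$ of $K(z)$ on $\operatorname{Ran}P(z)$ are nonzero, and their symmetric polynomials are holomorphic. If $m=1$, the Bloch branch $1/\beta_1(1/k)$ is holomorphic and separated from all others for $|k|>1/R$.*

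**(c)** *For $|z|<r^*$, the contour $\Gamma$ lies in the resolvent set of $K(z)$. It separates $\beta_1(z),\dots,\beta_m(z)$ from the rest of the spectrum, and*
$$P(z)=-\frac1{2\pi i}\oint_\Gamma(K(z)-\zeta)^{-1}d\zeta .$$

**(d)** *The Taylor series $\sum b_nz^n$ of the mean $\hat\beta=\frac1m\sum_j\beta_j$ converges for $|z|<R$, and hence uniformly for $|z|\le r^*$. If $0<\delta\le g$, $|z|<r(\delta)$ and $\ell\ge0$, then*
$$\Big|\hat\beta(z)-\sum_{n=0}^{\ell}b_nz^n\Big|\le\frac{\delta\,|z|^{\ell+1}}{r(\delta)^{\ell}\,(r(\delta)-|z|)} .$$

Restricting to $|z|<r^*$ and taking $\delta=d$ gives the main results of [LP]: Theorems 7.1, 7.2 and 7.4, and their summary, Theorem 7.5.

## 2. Earlier work and what is new

Lipton and Viator [LV] proved the scalar version of the theorem with radius $r^*$, and Lipton and Perera [LP] proved the elastic version. The same derivation is used in the recent paper [JLV]. The proof in [LP] is the only one I know for the elastic theorem with these constants. It has five stages:

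1. Represent source-free fields by quasi-periodic layer potentials.
2. Conjugate $T$ to a Neumann–Poincaré operator.
3. Diagonalize that operator using the polynomial compactness theorem of Ando, Kang and Miyanishi [AKM].
4. Bound $K(z)-K(0)$ by an optimization over the resonances.
5. Apply Kato's perturbation theory [K].

There are several related results. Ammari, Kang and Lee [AKL] give asymptotic expansions in planar elasticity. Godin, Koralov and Vainberg [GKV] report analyticity of eigenvalues near infinite contrast. Poveda, Huepo, Calo and Galvis [PHCG] give convergent expansions for elastic source problems. Grubišić [G] estimates eigenvalues for large real coupling under a closed-range condition that corresponds to $p>0$.

**What is new.** We replace stages 1–4 by the energy inequality (6) below. It shows that $K(z)-K(0)$ lies in an operator ball centred at a scalar. The radius of this ball is at most half the norm bound of [LP]. Moving the contour with the centre gives the larger radius $R$. The cases $\alpha=0$ and $\alpha\neq0$ differ only in the value of $M$.

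Some ingredients are classical. Encoding a composite by a self-adjoint contraction is the method of Golden and Papanicolaou [GP]. Step 1 is the usual Fourier proof of the Korn–Poincaré inequality, a form of which appears in [LP]. Riesz projections, scalar shifts of a perturbation and Cauchy estimates are standard tools from [K].

Section 3 is the complete proof. It uses no result of [LP] and nothing from Section 4.

## 3. Proof of the theorem

### Step 1. The embedding

Expand $u\in V$ as $\sum_\eta u_\eta e^{i\eta\cdot x}$ over $\eta\in\alpha+2\pi\mathbb Z^3$. Every nonzero $\eta$ has $|\eta|\ge\kappa$, and $\lambda+\mu>0$. Therefore
$$\|u\|_V^2=\sum_\eta\Big(\mu|\eta|^2|u_\eta|^2+(\lambda+\mu)|\eta\cdot u_\eta|^2\Big)\ge\mu\kappa^2\sum_{\eta\ne0}|u_\eta|^2\ge\frac1M\|u-u_0\|_H^2 .$$
Here $u_0=0$ if $\alpha\ne0$. If $\alpha=0$, then $u$ is $H$-orthogonal to the constants, so $\|u-u_0\|_H\ge\|u\|_H$. In both cases
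$$\|J\|^2\le M. \tag{3}$$

The same identity shows that $\|\cdot\|_V$ is equivalent to the $H^1(Y)$ norm, so $J$ is compact by Rellich's theorem. Hence $K(0)$ is compact and self-adjoint, $0\in\sigma_0$, and $g\le\beta\le M$.

The segment from $\beta$ to a nearest other point of $\sigma_0$ crosses $\Gamma$, so $2d\le g\le M$. Since $r$ is increasing, it follows that $R\ge r(2d)\ge\frac32r(d)$.

### Step 2. The energy inequality

Splitting $V=N\oplus N^\perp$ gives
$$K(z)=K(0)+zJ\big(Q_1+z(I-Q_1)\big)^{-1}(I-\Pi)J^* . \tag{4}$$
The inverse exists exactly when $z\notin S$. Thus $S$ is closed, and $K$ is compact and holomorphic outside $S$. By (2), $S$ consists of negative numbers.

Put
$$s=\frac{z}{p+(1-p)z},\qquad B=p^{-1}Q_1-I\ge0 .$$
The condition $|z|<r(\delta)$ is equivalent to $M|z|<\delta\,(p-(1-p)|z|)$. It therefore implies that $s$ is defined, and
$$|z|<r(\delta)\quad\Longrightarrow\quad M|s|<\delta . \tag{5}$$

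From now on let $|z|<R$, so that $|s|<g/M\le1$. Multiplying out shows that
$$Q_1+z(I-Q_1)=\big(p+(1-p)z\big)\big(I+(1-s)B\big).$$
The last factor is invertible because $B\ge0$ and $\operatorname{Re}(1-s)>0$. So $z\notin S$, which completes (a).

Given $f\in H$, let $u\in N^\perp$ solve $(I+(1-s)B)u=(I-\Pi)J^*f$. By (4), $(K(z)-K(0))f=sJu$. Pairing the equation with $u$ and using (3) gives
$$\operatorname{Re}(f,Ju)=\|u\|_V^2+\operatorname{Re}(1-s)\,\langle Bu,u\rangle\ \ge\ \frac1M\|Ju\|_H^2 . \tag{6}$$
Completing the square turns (6) into $\|Ju-\frac M2f\|_H\le\frac M2\|f\|_H$. Multiplying by $|s|$, we obtain
$$\|K(z)-K(0)-cI\|\le|c|,\qquad\text{where } c=c(z)=\tfrac12Ms. \tag{7}$$

### Step 3. The spectrum

Since $K(0)$ is self-adjoint, $\|(K(0)-\zeta)^{-1}\|=1/\operatorname{dist}(\zeta,\sigma_0)$. By (7) and a Neumann series, $K(z)-c-\zeta$ is invertible whenever $\operatorname{dist}(\zeta,\sigma_0)>|c|$. Hence $\sigma(K(z))$ is covered by the discs
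$$\Delta_\gamma=\{\zeta:|\zeta-\gamma-c|\le|c|\}\ \subset\ \{\zeta:|\zeta-\gamma|\le M|s|\},\qquad\gamma\in\sigma_0. \tag{8}$$

*Proof of (b).* By (5), $|c|<g/2$. The circle of radius $g/2$ about $\beta+c$ therefore separates $\Delta_\beta$ from all the other discs. The Riesz projection of $K(z)$ for its spectrum in $\Delta_\beta$ is
$$P(z)=-\frac1{2\pi i}\oint_{|\zeta-\beta|=g/2}\big(K(z)-c(z)-\zeta\big)^{-1}d\zeta .$$
This is holomorphic for $|z|<R$. Projections at distance less than $1$ have equal rank, so the rank is always $m$. By (8),
$$|\beta_j(z)-\beta|\le M|s|<g\le\beta . \tag{9}$$
In particular $\beta_j(z)\ne0$.

Fix $z_0$ in the disc and an orthonormal basis $(f_j)$ of $\operatorname{Ran}P(z_0)$. For $z$ near $z_0$, the vectors $P(z)f_j$ form a basis of $\operatorname{Ran}P(z)$. In this basis $K(z)$ has the holomorphic matrix
$$\big[(P(z)f_j,f_i)\big]_{ij}^{-1}\ \big[(K(z)P(z)f_j,f_i)\big]_{ij}.$$
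Its characteristic polynomial has holomorphic coefficients, which proves (b).

*Proof of (c).* Let $|z|<r(d)$. By (5) and (8), each $\Delta_\gamma$ lies in the open disc of radius $d$ about $\gamma$. That disc misses $\Gamma$, so it lies on the same side of $\Gamma$ as $\gamma$. Thus $\Gamma$ encloses $\Delta_\beta$ and leaves all the other discs outside. Its Riesz projection is therefore $P(z)$.

*Proof of (d).* By (b), $\hat\beta$ is holomorphic for $|z|<R$. By (5) and (9), $|\hat\beta-\beta|<\delta$ for $|z|<r(\delta)$. Cauchy's inequality gives $|b_n|\le\delta\,r(\delta)^{-n}$ for $n\ge1$. Summing over $n>\ell$ gives the error bound. ∎

## 4. Complements

### 4.1. Generality and sharpness

The proof used only (2), (3), the compactness of $J$, and $0\in\sigma_0$. So $p$ may be replaced by any positive lower bound for $Q_1$. The theorem also holds in dimension two, and for any measurable inclusion that satisfies (2).

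These abstract hypotheses do not allow $R$ to be multiplied by a constant greater than $1$. To see this, take $V=H=\mathbb C^3$, $Q=\operatorname{diag}(0,0,p)$, $L=M-2g>0$ and
$$Jx=\sqrt g\,x_1e_1+\sqrt{2g}\,x_2e_2+\sqrt{L/2}\;x_3(e_1+e_2).$$
Then $\|J\|^2\le M$ and $\sigma_0=\{0,g,2g\}$. The eigenvalue issuing from $\beta=g$ is
$$\tfrac12\Big(3g+Ls-\sqrt{g^2+L^2s^2}\Big).$$
It branches at $s=\pm ig/L$, where $|z|\le pg/L$. The ratio of $pg/L$ to $R$ tends to $1$ as $g/M\to0$. I do not claim that $R$ is sharp for a particular crystal.

### 4.2. The hypothesis $p>0$

The hypothesis holds uniformly in $\alpha$, by the extension idea of [B] and [LP, §8].

Let $G=(0,1)^3\setminus\overline D$ and $u\in N^\perp$. Korn's inequality gives an infinitesimal rigid motion $q$ with $\|u-q\|^2_{H^1(G)}\le C\,a_G(u,u)$. Extend $u-q$ into $D$ by a bounded $H^1$ extension operator, and add $q$ back.

The result $w$ equals $u$ on $G$ and satisfies $a_Y(w,w)\le C'a_G(u,u)$, with $C'$ independent of $\alpha$. After subtracting a constant if $\alpha=0$, we have $w\in V$ and $w-u\in N$. Hence $\|u\|_V^2\le\|w\|_V^2\le C'\langle Qu,u\rangle$, so $p\ge1/C'$.

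### 4.3. The limit spectrum

The equation $K(0)u=\nu^{-1}u$ says that $u\in N$ and $\langle u,v\rangle=\nu(u,v)$ for all $v\in N$.

A field in $N$ is a rigid motion outside the inclusions. Quasi-periodicity forces this motion to be a constant $q$, with $q=0$ if $\alpha\ne0$. So $u=w+q$ on $Y$ with $w\in H_0^1(D)^3$, and the equation becomes
$$-\nabla\cdot\mathbf Ce(w)=\nu\rho\,(w+q)\quad\text{in }D.$$
For $\alpha\ne0$ this is the Dirichlet problem in $D$. For $\alpha=0$ the constant $q$ is fixed by $\int_Y\rho(w+q)=0$. These are the limit problems of [LP, §§5–6].

### 4.4. The two descriptions of $\tau^-$

We defined $\tau^-$ as the bottom of $\sigma(T)$, while [LP] describes it through the eigenvalues of $T$. The two descriptions agree. This is known from [AKM, LP], but we check it directly so that even the comparison of constants is independent of those papers. The method is the standard one of flattening the interface. For Weyl sequences in a related setting, see [BZ].

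**Proposition.** *The essential spectrum of $Q$ is finite. Consequently $\sigma(T)$ is the closure of the set of eigenvalues of $T$, and $\tau^-$ is their infimum.*

*Proof.* Let $X$ be the completion of $C_c^\infty(\mathbb R^3)^3$ in the norm $a_{\mathbb R^3}(u,u)^{1/2}$. This norm is equivalent to $\|\nabla u\|_{L^2}$, and $X$ embeds in $H^1_{\rm loc}$ by Sobolev's inequality. For an open set $G$ and real $t$, put $b_G=a_{\mathbb R^3\setminus G}-t\,a_{\mathbb R^3}$.

*Flat interface.* Let $G=\{x_3<0\}$. The Fourier transform in $(x_1,x_2)$ decomposes the operator of $a_{\mathbb R^3\setminus G}$ on $X$ into self-adjoint operators $Q_\eta$, $\eta\in\mathbb R^2\setminus\{0\}$. Each acts on $H^1(\mathbb R)^3$ with the transformed energy norm.

The operator $Q_\eta$ is $0$ on fields supported in $x_3\le0$ and $I$ on fields supported in $x_3\ge0$. These fields span $\{U:U(0)=0\}$, which has codimension three. So $F=\sigma(Q_\eta)$ has at most five points. By isotropy, a rotation about the $x_3$-axis and a dilation make any two $Q_\eta$ unitarily equivalent. Hence $F$ does not depend on $\eta$.

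Fix $t\notin F$. Then
$$\|u\|_X\le C\sup_{\|v\|_X\le1}|b_G(u,v)|\qquad(u\in X). \tag{10}$$

*Nearly flat interface.* Let $G=\{x_3<h(x_1,x_2)\}$ with $\|\nabla h\|_\infty\le\varepsilon$. The shear $x_3\mapsto x_3-h$ flattens $G$ and preserves volume. It changes $a_{\mathbb R^3}$ and $b_G$ by $O(\varepsilon)\|u\|_X\|v\|_X$. So for small $\varepsilon$, (10) holds for $G$ and its rigid images, with a larger $C$. Near each point of $\mathbb R^3$, the set $D+\mathbb Z^3$ coincides with such a set.

*Localization.* Suppose that $u_n\rightharpoonup0$ and $(Q-t)u_n\to0$ in $V$. Let $\varphi$ be a real smooth cutoff supported in one of these neighbourhoods, with support of diameter less than $1$. For any $v_n$ with $\|v_n\|_X\le1$, the product rule gives
$$b_G(\varphi u_n,v_n)=b_G(u_n,\varphi v_n)+o(1).$$
Indeed, by Rellich's theorem, one error term contains the factor $u_n\otimes\nabla\varphi\to0$ in $L^2$. The other pairs $e(u_n)\rightharpoonup0$ with the $L^2$-precompact sequence $v_n\otimes\nabla\varphi$.

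Let $\tilde v_n\in V$ be the quasi-periodic extension of $\varphi v_n$, minus a constant if $\alpha=0$. This sequence is bounded, so
$$b_G(u_n,\varphi v_n)=\langle(Q-t)u_n,\tilde v_n\rangle\to0 .$$
By (10), $\varphi u_n\to0$ in $X$. A finite partition of unity on $\overline Y$ gives $u_n\to0$ in $V$. By Weyl's criterion, $t$ is not in the essential spectrum of $Q$.

It follows that all but finitely many points of $\sigma(T)$ are isolated. Isolated spectral points of a self-adjoint operator are eigenvalues, and the remaining points are limits of them. ∎
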